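\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\bfxi{{\boldsymbol \xi}}
\def\calA{{\mathcal A}}\def\calN{{\mathcal N}}\def\calZ{{\mathcal Z}}
\def\dbN{{\mathbb N}}\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}
\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grM{{\mathfrak M}}
\def\alp{{\alpha}}\def\bet{{\beta}}\def\gam{{\gamma}}\def\del{{\delta}}
\def\tet{{\theta}}\def\Lam{{\Lambda}}\def\ome{{\omega}}\def\sig{{\sigma}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Diagonal quartic forms]{An even moment of smooth Weyl sums\\ and pairs of diagonal quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Br\"udern and Wooley on the non-singular Hasse principle for pairs of diagonal quartic equations in at least $22$ variables. It rests on an inequality for an entangled $20^{\rm th}$ moment with even exponents. No pruning lemma is required, and a positivity argument replaces the usual asymptotic analysis of the major arcs.
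\end{abstract}
\maketitle

\section{Introduction}
In its classical form, the circle method treats a pair of diagonal equations by separating them with H\"older's inequality. It then asks for twice as many variables as it does for one equation (see \cite{BC1992, Coo1972}). For quartic forms, Vaughan's work \cite{Vau1989} on one equation in $12$ variables leads in this way to pairs in $24$ variables. Br\"udern and Wooley \cite{BW2015} discovered that $22$ are enough when the equations are sufficiently entangled. Our purpose is to give a short proof of their theorem, in which the only mean values of smooth Weyl sums taken from the literature are those already available to Vaughan.

Fix pairs $(a_j,b_j)\in \dbZ^2\setminus\{(0,0)\}$ for $1\le j\le s$, and put
$$F_1(\bfx)=a_1x_1^4+\ldots +a_sx_s^4,\qquad F_2(\bfx)=b_1x_1^4+\ldots +b_sx_s^4.$$
Let $\calN(P)$ count the points $\bfx\in \dbZ^s\cap[-P,P]^s$ with
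\begin{equation}\label{1.1}
F_1(\bfx)=F_2(\bfx)=0.
\end{equation}

\begin{theorem}[Br\"udern and Wooley]\label{theorem1.1}
Assume that $s\ge 22$, and that for each $(c,d)\in \dbZ^2\setminus\{(0,0)\}$ at most seven of the integers $ca_j+db_j$ vanish. If the system (\ref{1.1}) has a non-singular solution over $\dbR$ and over every field $\dbQ_p$, then $\calN(P)\gg P^{s-8}$.
\end{theorem}

This is \cite[Theorem 1.1]{BW2015}. The convention $(a_j,b_j)\ne (0,0)$ says that all $s$ variables occur in the system. It is adopted in \cite[\S5]{BW2015}, and again in \cite{BW2023}.

Two proofs are known to us. The original one estimates a $21^{\rm st}$ moment through the infinite Fourier series of $|h|^7$, where $h$ is a smooth Weyl sum, and draws on a seventh moment bound from \cite{BW2000}. It continues with a pruning lemma for a shifted mixed moment and a pointwise estimate for $h$. The reduction to three linear forms and the treatment of the major arcs are adapted from \cite{BW2007}. The second proof, in \cite{BW2023}, works under a weaker rank condition, which we do not pursue. It uses an $18^{\rm th}$ moment, estimated in three ranges, and depends on the refined tenth moment bound of \cite{BW2018}.

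We keep the central insight of \cite{BW2015}: an entangled moment is a sum of triple products of Fourier coefficients, and a lemma of Kawada and Wooley \cite{KW2010} limits how often these coefficients are large. We apply it, however, to the moment
\begin{equation}\label{1.2}
\int_0^1\int_0^1|h(\alp)^8h(\bet)^6h(\alp+\bet)^6|\d\alp\d\bet .
\end{equation}
The exponents are even, as in \cite{BW2023}, so the Fourier series are finite and their coefficients are non-negative integers. Once these are listed in decreasing order, a few lines suffice to bound (\ref{1.2}). Moreover, two of the $22$ variables are now left to run over a full interval, where \cite{BW2015} has one. This is what removes the pruning lemma, for with two classical Weyl sums one application of H\"older's inequality does its work, much as in \cite[\S5]{Vau1989}.

Our other simplification concerns the major arcs, which we cut out by a weight with non-negative Fourier coefficients. Their contribution is then bounded below by counting solutions of two congruences to a fixed modulus in a fixed region. Tent functions were used in connection with real densities by Schmidt \cite{Sch1985}, and smoothing by a positive kernel is familiar from the transference method of Green \cite{Gre2005}.

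There has been recent work on Waring's problem \cite{CD2026}, including the case of fourth powers \cite{WZ2026}. A tenth moment estimate for $h$ with exponent below $49/8$ would allow one to treat (\ref{1.2}) by H\"older's inequality, thereby moving the difficulty into that estimate. We have not seen the text of \cite{WZ2026}, and make no claim about what it yields here. Our argument needs only an exponent below $25/4$.

The bound for (\ref{1.2}) is stated in \S2 and proved in \S3. In \S4 we reduce Theorem \ref{theorem1.1} to two estimates, and these are supplied in \S\S5 and 6.

Throughout, $P$ is large, $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer. Statements involving $\eps$ are valid for every $\eps>0$. Implicit constants may depend on $\eps$, on the forms $F_1,F_2$ and on the number $\eta$ fixed in \S2, but never on the parameter $Q$ of \S4. We write $\dbT=\dbR/\dbZ$, and integrals without limits are over $\dbT$ or $\dbT^2$.

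\section{A $20^{\rm th}$-moment of smooth Weyl sums}
Given $\eta\in(0,1)$, let $\calA$ be the set of integers in $[1,P]$ with no prime factor exceeding $P^\eta$. Write
$$f(\tet)=\sum_{1\le x\le P}e(\tet x^4),\qquad h(\tet)=\sum_{x\in \calA}e(\tet x^4),\qquad I_t=\int |h(\tet)|^t\d\tet .$$

\begin{lemma}[Vaughan]\label{lemma2.1}
If $\eta$ is small enough, then
$$I_8\ll P^{4.62},\qquad I_{10}\ll P^{6.24},\qquad I_{12}\ll P^8.$$
\end{lemma}

\begin{proof} The first two bounds hold with exponents $4.6181$ and $6.2330$ by \cite[\S4]{Vau1989}. They also follow from \cite[Theorem 2]{BW2000}, which gives $4.5942$ and $6.2135$. The third follows from \cite[Lemma 5.2]{Vau1989}.
\end{proof}

We fix such a number $\eta$ for the rest of the paper.

\begin{theorem}\label{theorem2.2}
Let $L_1,L_2,L_3$ be pairwise linearly independent linear forms in $\alp$ and $\bet$ with fixed integer coefficients, and put
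$$J=\iint |h(L_1)^8h(L_2)^6h(L_3)^6|\d\alp\d\bet .$$
Then
$$J\ll P^{3+\eps}I_8^2+P^{2+\eps}I_{10}I_{12}^{1/2}\ll P^{12.24+\eps}.$$
\end{theorem}

The second inequality is immediate from Lemma \ref{lemma2.1}. The first uses nothing about $\calA$ except that it is a set of integers in $[1,P]$. Our application calls for an exponent smaller than $12.25$, whereas H\"older's inequality gives only $J\le I_{10}^2\ll P^{12.48}$.

\section{Rearranging the Fourier coefficients}
The following estimate is a case of \cite[Lemma 6.1]{KW2010}. We include its proof, which follows a method of Davenport \cite{Dav1942}.

\begin{lemma}[Kawada and Wooley]\label{lemma3.1}
Let $\calZ$ be a set of $Z$ integers in $[-4P^4,4P^4]$, and put $K(\tet)=\sum_{n\in \calZ}e(-n\tet)$. Then
$$\int |h(\tet)^4K(\tet)^2|\d\tet \ll P^3Z+P^{2+\eps}Z^{3/2}.$$
\end{lemma}

\begin{proof} The integral counts the solutions of an equation, so it does not decrease when $h$ is replaced by $f$. Put $\Psi(u,v,y)=uv(3y^2+u^2+v^2)$, and note that
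$$(x+u+v)^4-(x+u)^4-(x+v)^4+x^4=\Psi(u,v,2x+u+v).$$
Two steps of Weyl differencing give $|f(\tet)|^4\le 2P\sum e(\tet \Psi(u,v,y))$, where the sum is over a set of integer triples, independent of $\tet$, with $|u|,|v|<P$ and $1\le y\le 2P$. Let $r=r(u,v,n)$ be the number of integers $y\in [1,2P]$ for which $n+\Psi(u,v,y)\in \calZ$. By orthogonality,
\begin{equation}\label{3.1}
\int |f(\tet)^4K(\tet)^2|\d\tet \le 2P\sum_{|u|,|v|<P}\ \sum_{n\in \calZ}r(u,v,n).
\end{equation}
The terms with $uv=0$ contribute $O(P^2Z)$ to this sum. Write $\sum'$ for the sum over the remaining $O(P^2Z)$ triples $(u,v,n)$.

The sum $\sum' r(r-1)$ counts the tuples $(u,v,n,y_1,y_2)$ with $y_1\ne y_2$ for which both numbers $m_i=n+\Psi(u,v,y_i)$ lie in $\calZ$. For such a tuple,
$$m_1-m_2=3uv(y_1-y_2)(y_1+y_2)\ne 0.$$
Given $m_1$ and $m_2$, the divisor bound leaves $O(P^\eps)$ choices for $u,v,y_1,y_2$, and these determine $n$. Hence $\sum' r(r-1)\ll P^\eps Z^2$. Since $r\le 1+\sqrt{r(r-1)}$, Cauchy's inequality yields
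$${\sum}' r\ll P^2Z+(P^2Z)^{1/2}(P^\eps Z^2)^{1/2},$$
and the lemma follows from (\ref{3.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2.2}] For $k=6$ and $8$ we have
$$|h(\tet)|^k=\sum_{|n|\le 4P^4}\psi_k(n)e(n\tet),$$
with integers $\psi_k(n)$ satisfying $0\le \psi_k(n)\le I_k$. List these coefficients in decreasing order as $\psi_k^*(1)\ge \psi_k^*(2)\ge \ldots$. We claim that
\begin{equation}\label{3.2}
J\le \sum_Z\psi_8^*(Z)\psi_6^*(Z)^2.
\end{equation}
By orthogonality, $J$ is the sum of $\psi_8(n_1)\psi_6(n_2)\psi_6(n_3)$ over the triples for which $n_1L_1+n_2L_2+n_3L_3$ is the zero form. Each entry of such a triple determines the other two. Given $t_1,t_2,t_3\in \dbN$, the number of these triples with
$$\psi_8(n_1)\ge t_1,\qquad \psi_6(n_2)\ge t_2,\qquad \psi_6(n_3)\ge t_3$$
is therefore at most the size of the smallest of the three sets so defined. This size equals the number of $Z$ with $\psi_8^*(Z)\ge t_1$ and $\psi_6^*(Z)\ge \max\{t_2,t_3\}$. Summation over $t_1,t_2,t_3$ gives (\ref{3.2}).

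Now fix $Z$, and put $B=P^3+P^2Z^{1/2}$. Apply Lemma \ref{lemma3.1} to a set $\calZ$ on which $\psi_k$ takes its $Z$ largest values. Since $\int|K|^2\d\tet=Z$, the lemma and Schwarz's inequality show that $\int |h^jK^2|\d\tet\ll P^\eps B^{j/4}Z$ for $j=2$ and $4$. By Schwarz's inequality once more,
$$\bigl(Z\psi_k^*(Z)\bigr)^2\le \Bigl(\int |h|^kK\d\tet\Bigr)^2\le I_{2k-j}\int|h^jK^2|\d\tet ,$$
and thus
\begin{equation}\label{3.3}
Z\psi_k^*(Z)^2\ll P^\eps B^{j/4}I_{2k-j}\qquad (k=6,8;\ j=2,4).
\end{equation}

If $Z\le P^2$, then $B\le 2P^3$. We use $\psi_8^*(Z)\le I_8$ and the case $(k,j)=(6,4)$ of (\ref{3.3}) to obtain
$$Z\psi_8^*(Z)\psi_6^*(Z)^2\ll P^{3+\eps}I_8^2.$$
If $Z>P^2$, then $B\le 2P^2Z^{1/2}$, and the cases $(k,j)=(8,4)$ and $(6,2)$ give
$$Z\psi_8^*(Z)\psi_6^*(Z)^2\ll P^\eps (BI_{12}/Z)^{1/2}B^{1/2}I_{10}\ll P^{2+\eps}I_{10}I_{12}^{1/2}.$$
The sum of $1/Z$ over the range in (\ref{3.2}) is $O(\log P)$, and the theorem follows.
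\end{proof}

The individual bounds (\ref{3.3}) have counterparts, phrased in terms of dyadic level sets, in the proofs of \cite[Lemma 3.2]{BW2018} and \cite[Lemma 2.3]{BW2023}. The merit of the exponents $8,6,6$ is that the powers of $Z$ cancel exactly in both ranges.

\section{Setting up the circle method}
From now on we assume the hypotheses of Theorem \ref{theorem1.1}. Write $\Lam_j=a_j\alp+b_j\bet$. The choice $(c,d)=(b_i,-a_i)$ shows that at most seven of the forms $\Lam_j$ are proportional to any given $\Lam_i$. We may therefore number the variables so that $D=a_1b_2-a_2b_1$ is positive. Replacing $F_1$ and $F_2$ by $b_2F_1-a_2F_2$ and $a_1F_2-b_1F_1$ affects neither the hypotheses nor $\calN(P)$, and so we may suppose that
$$\Lam_1=D\alp,\qquad \Lam_2=D\bet .$$
Put
$$H(\alp,\bet)=\prod_{j=3}^sh(\Lam_j),\qquad N=\iint f(\Lam_1)f(\Lam_2)H(\alp,\bet)\d\alp\d\bet .$$
Then $N$ counts the integral solutions of (\ref{1.1}) with
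\begin{equation}\label{4.1}
1\le x_1,x_2\le P\quad \text{and}\quad x_3,\ldots ,x_s\in \calA ,
\end{equation}
whence $\calN(P)\ge N$.

Let $Q$ be a natural number, to be held fixed as $P\to\infty$. Put $W=Q!$ and $\tau=W^2P^{-4}$, and take $P$ so large that $\tau\le \frac12$. The role of the major arcs is played by the weight
$$\Phi(\tet)=\max\{0,\,1-\|W\tet\|/\tau\},$$
whose graph has a tent of height $1$ and half-width $WP^{-4}$ at each multiple of $1/W$. Define
$$N^*=\iint \Phi(\Lam_1)\Phi(\Lam_2)f(\Lam_1)f(\Lam_2)H(\alp,\bet)\d\alp\d\bet .$$
In \S5 we prove that
\begin{equation}\label{4.2}
\lim_{Q\to\infty}\ \limsup_{P\to\infty}P^{8-s}|N-N^*|=0.
\end{equation}
In \S6 we find a number $c_0>0$, independent of $Q$, such that
\begin{equation}\label{4.3}
\liminf_{P\to\infty}P^{8-s}N^*\ge c_0.
\end{equation}
For one sufficiently large $Q$, these estimates give $\calN(P)\ge N\ge \frac12c_0P^{s-8}$ for all large $P$. This is the conclusion of Theorem \ref{theorem1.1}.

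\section{The minor arc estimate}
We first recall the classical facts about $f$ that we need. Let $\grM\subset \dbT$ be the union of the arcs $|\tet-a/q|\le q^{-1}P^{-3}$ with $1\le a\le q\le P$ and $(a,q)=1$. Its measure is $O(P^{-2})$. By Dirichlet's theorem and Weyl's inequality \cite[Lemma 2.4]{Vau1997},
\begin{equation}\label{5.1}
f(\tet)\ll P^{7/8+\eps}\qquad (\tet\notin \grM).
\end{equation}
Write $S(q,a)=\sum_{x=1}^qe(ax^4/q)$. When $\tet=a/q+\gam P^{-4}$ lies on the arc about $a/q$, it follows from \cite[Theorem 4.1 and Lemma 2.8]{Vau1997} that
\begin{equation}\label{5.2}
f(\tet)\ll Pq^{-1}|S(q,a)|(1+|\gam|)^{-1/4}+P^{1/2+\eps}.
\end{equation}
When $p$ is prime and $p\nmid a$, one has
\begin{equation}\label{5.3}
S(p^m,a)\ll p^{m/2}\quad (m=1,2),\qquad S(p^m,a)\ll p^{3m/4}\quad (m\ge 3),
\end{equation}
by \cite[Lemmata 4.3 and 4.4, and Theorem 4.2]{Vau1997}. The function
$$A(q)=\sum_{\substack{a=1\\ (a,q)=1}}^q|q^{-1}S(q,a)|^6$$
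is multiplicative, and (\ref{5.3}) gives $\sum_{m\ge 1}A(p^m)\ll p^{-3/2}$. Hence $\sum_qA(q)$ converges.

For a continuous function $w:\dbT\to[0,1]$ and $l\in\{1,2\}$, define
$$U_l(w)=\iint w(\Lam_l)|f(\Lam_l)^2H(\alp,\bet)|\d\alp\d\bet ,\qquad 
\sig(w)=P^{-2}\int_\grM w|f|^6\d\tet .$$

\begin{lemma}\label{lemma5.1}
Uniformly in $w$, one has $U_l(w)\ll P^{s-8}\bigl(\sig(w)^{1/3}+P^{-1/200}\bigr)$.
\end{lemma}

\begin{proof} Write $h_j=|h(\Lam_j)|$. At a given point $(\alp,\bet)$, list the indices $3,\ldots ,s$ in order of decreasing $h_j$. Let $i$ be the first index in the list, let $j$ be the first with $\Lam_j$ not proportional to $\Lam_i$, and let $k$ be the first with $\Lam_k$ proportional to neither. Then $j$ is among the first $8$ entries and $k$ is among the first $15$, so that
$$|H(\alp,\bet)|\le P^{s-22}h_i^8h_j^6h_k^6.$$
There are $O(1)$ possible triples $(i,j,k)$. It therefore suffices to show, whenever $\Lam_i,\Lam_j,\Lam_k$ are pairwise independent, that
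\begin{equation}\label{5.4}
\iint w(\Lam_l)|f(\Lam_l)|^2h_i^8h_j^6h_k^6\d\alp\d\bet \ll P^{14}\bigl(\sig(w)^{1/3}+P^{-1/200}\bigr).
\end{equation}

By (\ref{5.1}) and Theorem \ref{theorem2.2}, the points with $\Lam_l\notin \grM$ contribute
$$\ll P^{7/4+12.24+\eps}=P^{13.99+\eps}.$$
For the other points, we may suppose by the symmetry in $j$ and $k$ that $\Lam_j$ is independent of $\Lam_l$. Since $w^3\le w$, the integrand in (\ref{5.4}) is at most
$$\bigl(w(\Lam_l)|f(\Lam_l)|^6h_j^{12}\bigr)^{1/3}\bigl(h_i^{12}h_j^{12}\bigr)^{1/6}\bigl(h_i^{12}h_k^{12}\bigr)^{1/2}.$$
Two independent integral linear forms define a measure-preserving map of $\dbT^2$ onto itself. By H\"older's inequality and Lemma \ref{lemma2.1}, the points with $\Lam_l\in \grM$ therefore contribute at most
$$\bigl(P^2\sig(w)I_{12}\bigr)^{1/3}\bigl(I_{12}^2\bigr)^{1/6}\bigl(I_{12}^2\bigr)^{1/2}\ll P^{14}\sig(w)^{1/3}.$$
This proves (\ref{5.4}).
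\end{proof}

We can now deduce (\ref{4.2}). It follows from (\ref{5.2}) that
$$\sig(w)\ll \sum_{q=1}^\infty\sum_{\substack{a=1\\ (a,q)=1}}^q|q^{-1}S(q,a)|^6\int_{-\infty}^\infty \frac{w(a/q+\gam P^{-4})}{(1+|\gam|)^{3/2}}\d\gam +P^{\eps-1}.$$
In particular $\sig(1)\ll 1$, and so $U_l(1)\ll P^{s-8}$. Next take $w=1-\Phi$. If $q\le Q$, then $q\mid W$, whence $w(a/q+\gam P^{-4})\le \min\{1,|\gam|/W\}$. The integral over $\gam$ is then $O(W^{-1/2})$, and consequently
\begin{equation}\label{5.5}
\sig(w)\ll W^{-1/2}+\sum_{q>Q}A(q)+P^{\eps-1}.
\end{equation}
Finally, since $0\le 1-\Phi(\Lam_1)\Phi(\Lam_2)\le w(\Lam_1)+w(\Lam_2)$ and $w^2\le w$, Schwarz's inequality gives
$$|N-N^*|\le \bigl(U_1(w)U_2(1)\bigr)^{1/2}+\bigl(U_1(1)U_2(w)\bigr)^{1/2}.$$
The right hand side of (\ref{5.5}) tends to zero when first $P$ and then $Q$ tend to infinity. Thus (\ref{4.2}) follows from Lemma \ref{lemma5.1}.

\section{The major arc contribution}
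Let $M(q)$ be the number of solutions of (\ref{1.1}) modulo $q$. Let $V(\del)$ be the volume of the set of $\bfxi\in[0,1]^s$ with $|F_1(\bfxi)|\le\del$ and $|F_2(\bfxi)|\le \del$. The local hypotheses enter through the following standard bounds.

\begin{lemma}\label{lemma6.1}
Uniformly for $0<\del\le 1$ and $q\in \dbN$, one has $V(\del)\gg \del^2$ and $M(q)\gg q^{s-2}$.
\end{lemma}

\begin{proof} After scaling, there is a non-singular real solution in $(-1,1)^s$. By the inverse function theorem, $F_1$, $F_2$ and $s-2$ of the variables serve as coordinates near it. The part of $(-1,1)^s$ on which $|F_1|,|F_2|\le \del$ therefore has volume $\gg \del^2$. As the forms are even in each variable, we obtain $V(\del)\gg\del^2$. The same argument in $\dbZ_p^s$ provides, for each prime $p$, a number $c_p\in(0,1]$ with
$$M(p^m)\ge c_pp^{m(s-2)}\qquad (m\ge 1).$$
Since $M$ is multiplicative, it remains to show that one may take $c_p=1-O(p^{-2})$ for large $p$.

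Let $p$ be an odd prime dividing none of the non-zero numbers $a_ib_j-a_jb_i$, and suppose that $(c,d)\not\equiv(0,0)\pmod p$. The forms $\Lam_j$ with $p\mid ca_j+db_j$ are then proportional to one another, and so there are at most seven of them. By orthogonality and (\ref{5.3}),
$$M(p)=p^{-2}\sum_{c=1}^p\sum_{d=1}^p\prod_{j=1}^sS(p,ca_j+db_j)=p^{s-2}+O(p^{(s+7)/2}).$$
At a singular solution modulo $p$, some such pair $(c,d)$ satisfies $p\mid (ca_j+db_j)x_j^3$ for all $j$, and so at most seven coordinates are non-zero modulo $p$. There are thus $O(p^7)$ singular solutions, and $p^{s-2}(1+O(p^{-2}))$ non-singular ones. By Hensel's lemma, each of the latter lifts to $p^{(m-1)(s-2)}$ solutions modulo $p^m$, as required.
\end{proof}

We also use the equidistribution of smooth numbers. For fixed $q\in\dbN$, $r\in \dbZ$ and $\xi\in(0,1]$, one has
\begin{equation}\label{6.1}
\text{card}\{x\in \calA: x\le \xi P,\ x\equiv r\ (\text{mod}\ q)\}\sim \rho\,\xi P/q\qquad (P\to\infty),
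\end{equation}
where $\rho>0$ is the value of Dickman's function at $1/\eta$. For $(r,q)=1$ this is due to Buchstab \cite{Buc1949}, and the general case follows on dividing by $(r,q)$. See also \cite[Lemma 5.3 and the proof of Lemma 5.4]{Vau1989}.

The weight $\Phi$ has the absolutely convergent Fourier expansion
$$\Phi(\tet)=\sum_{n\in \dbZ}\ome(n)e(nW\tet),\qquad \ome(n)=\tau\Bigl(\frac{\sin \pi n\tau}{\pi n\tau}\Bigr)^2,\quad \ome(0)=\tau .$$
Put $q=DW$, and recall that $\Lam_1=D\alp$ and $\Lam_2=D\bet$. By orthogonality,
$$N^*=\sum_\bfx \ome\bigl(F_1(\bfx)/q\bigr)\,\ome\bigl(F_2(\bfx)/q\bigr),$$
where $\bfx$ runs over the points (\ref{4.1}) for which $q$ divides both $F_1(\bfx)$ and $F_2(\bfx)$. Every term is non-negative, and $\ome(n)\ge \tau/3$ when $|n|\le 1/(2\tau)$. Hence
$$N^*\ge \tfrac19\tau^2T=\tfrac19W^4P^{-8}T,$$
where $T$ counts those points in the sum for which $|F_1(\bfx)|$ and $|F_2(\bfx)|$ are at most $P^4/(2W)$.

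These last conditions place $\bfx/P$ in a Jordan measurable set of volume $V(1/(2W))$, while the congruences place $\bfx$ in one of $M(q)$ residue classes. Neither the set nor the classes depend on $P$. On approximating the set by boxes and applying (\ref{6.1}), we find that
$$\lim_{P\to\infty}P^{-s}T=\rho^{s-2}q^{-s}M(q)\,V\bigl(1/(2W)\bigr).$$
By Lemma \ref{lemma6.1}, this limit is $\gg q^{-2}W^{-2}\gg W^{-4}$, with an implicit constant independent of $Q$. This establishes (\ref{4.3}), and completes the proof of Theorem \ref{theorem1.1}.

\end{document}
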